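# A short proof of local and global well-posedness for compressible two-component mixture flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Piasecki, Shibata and Zatorska proved local well-posedness, and global well-posedness near constant states, for the two-component Navier–Stokes–Maxwell–Stefan system in the $L_p$–$L_q$ class. We obtain both theorems from one contraction argument. The Neumann condition in Lagrangian coordinates is exactly bilinear, and a composition removes it, so only homogeneous boundary conditions are needed. Exponential decay follows from an energy identity and the scalar Dirichlet problem.

## 1. The theorems

Let $\Omega\subset\mathbb R^N$, $N\ge2$, have boundary $\Gamma$ and outer normal $n$. Two ideal gases with densities $\rho_1,\rho_2$, molar masses $m_1,m_2>0$ and barycentric velocity $u$ satisfy
$$
\partial_t\rho_k+\operatorname{div}(\rho_ku+F_k)=0,\qquad
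\rho(\partial_tu+u\cdot\nabla u)-\mu\Delta u-\nu\nabla\operatorname{div}u+\nabla\mathfrak p=0,
$$
with $u=0$ and $F_k\cdot n=0$ on $\Gamma$. Here $\mu>0$, $\mu+\nu>0$, and
$$
\rho=\rho_1+\rho_2,\quad \mathfrak p=\frac{\rho_1}{m_1}+\frac{\rho_2}{m_2},\quad
h=\frac{\log\rho_2}{m_2}-\frac{\log\rho_1}{m_1},\quad
F_1=-F_2=\frac{\rho_1\rho_2}{\mathfrak p\rho}\nabla h .
$$
The map $(\rho_1,\rho_2)\mapsto(\rho,h)$ is a diffeomorphism of $(0,\infty)^2$ onto $(0,\infty)\times\mathbb R$.

Let $U=(\eta,v,\vartheta)$ denote $(\rho,u,h)$ in the Lagrangian coordinates $x=y+\xi(t,y)$, where $\xi=\int_0^tv$. Put $\nabla_\xi=(I+D\xi)^{-\top}\nabla$, and define $\operatorname{div}_\xi$ and $\Delta_\xi$ accordingly. The problem solved in [PSZ1], equation (2.15) there, is
$$
\begin{aligned}
&\partial_t\eta+\eta\operatorname{div}_\xi v=0,\\
&\eta\,\partial_tv-\mu\Delta_\xi v-\nu\nabla_\xi\operatorname{div}_\xi v+\alpha\nabla_\xi\eta+\beta\nabla_\xi\vartheta=0,\\
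&c\,\partial_t\vartheta+\beta\operatorname{div}_\xi v-\operatorname{div}_\xi(\kappa\nabla_\xi\vartheta)=0,\\
&v=0,\quad n\cdot\nabla_\xi\vartheta=0\ \text{ on }\Gamma,\qquad U(0)=U_0=(\rho_0,u_0,h_0).
\end{aligned}\tag{1}
$$
With $\Sigma=m_1\rho_1+m_2\rho_2$, the coefficients are
$$
\alpha=\frac\rho\Sigma,\qquad \beta=\frac{(m_1-m_2)\rho_1\rho_2}\Sigma,\qquad
c=\frac{m_1m_2\rho_1\rho_2}\Sigma,\qquad \kappa=\frac{\rho_1\rho_2}{\mathfrak p\rho}.
$$
We use only that they are smooth functions of $(\eta,\vartheta)$ and that $\alpha,c,\kappa>0$.

Fix $\delta>0$ and exponents
$$
2<p<\infty,\qquad N<q<\infty,\qquad 2/p+1/q\ne1. \tag{2}
$$
Write $\|\cdot\|_q$ and $\|\cdot\|_{k,q}$ for the norms of $L_q(\Omega)$ and $W^k_q(\Omega)$. Put $s=2-2/p$ and
$$
B=B^s_{q,p}(\Omega)=(L_q,W^2_q)_{s/2,p},\qquad E(J)=W^1_p(J;L_q)\cap L_p(J;W^2_q).
$$

The data are *compatible* if $u_0=0$ on $\Gamma$ and, when $2/p+1/q<1$, also $\partial_nh_0=0$ on $\Gamma$. A *solution* on $(0,T)$ satisfies (1), has $\eta>0$ and $\det(I+D\xi)\neq0$, and has
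$$
\eta-\eta(0)\in W^1_p(0,t;W^1_q),\qquad (v,\vartheta)\in E(0,t)\qquad\text{for all finite }t\le T. \tag{3}
$$

**Theorem 1 (local).** *Let $\Omega$ be a uniform $C^3$ domain and let $a_1,a_2,L>0$. There is $T>0$ such that, for all compatible data with*
$$
a_1\le\rho_{10},\rho_{20}\le a_2,\qquad \|\nabla(\rho_{10},\rho_{20})\|_q+\|u_0\|_B+\|h_0\|_B\le L,
$$
*problem (1) has a unique solution on $(0,T)$. With $C_0$ independent of $L$, it satisfies*
$$
\|\eta-\rho_0\|_{W^1_p(0,T;W^1_q)}+\|(v,\vartheta)\|_{E(0,T)}\le C_0L,\qquad
a_1\le\eta\le2a_2+a_1,\qquad \int_0^T\|\nabla v\|_\infty\le\delta .
$$

**Theorem 2 (global).** *Let $\Omega$ be a bounded $C^3$ domain. Let the constants $\rho_{1*},\rho_{2*}>0$ correspond to $(\rho_*,h_*)$. There are $\varepsilon_0,\gamma,C>0$ such that, for all compatible data with*
$$
\|(\rho_{10}-\rho_{1*},\rho_{20}-\rho_{2*})\|_{1,q}+\|u_0\|_B+\|h_0-h_*\|_B\le\varepsilon\le\varepsilon_0,
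$$
*problem (1) has a unique solution on $(0,\infty)$. It satisfies*
$$
\Big\|e^{\gamma t}\big(\|\partial_t\eta\|_{1,q}+\|\partial_t(v,\vartheta)\|_q+\|\nabla\eta\|_q+\|v\|_{2,q}+\|\nabla\vartheta\|_{1,q}\big)\Big\|_{L_p(0,\infty)}\le C\varepsilon,
$$
$$
\sup_t\|\rho_i-\rho_{i*}\|_{1,q}\le C\varepsilon,\qquad \rho_{i*}/4\le\rho_i\le4\rho_{i*},\qquad \int_0^\infty\|\nabla v\|_\infty\le\delta .
$$

These are Theorems 1 and 2 of [PSZ1]. Two points in the comparison need comment.

- [PSZ1] assumes $2/p+3/q<1$, where $3$ is the dimension in the Sobolev embeddings used. For $N>3$ it must be read as $N$: if $q\le N$, the pointwise bounds of Theorem 2 can fail already at $t=0$. Condition (2) is weaker than this assumption.
- Since $\eta\ge\rho_*/4$, the membership of $\eta$ and $\vartheta$ in spaces over $(0,\infty)$ stated in [PSZ1] must be read locally in time, or modulo constants. Both readings hold here, because the weighted estimate gives exponential convergence to a constant state.

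## 2. Earlier proofs, what is new, and what is quoted

The variables $(\rho,h)$ and the global theory in the whole space are due to Giovangigli [G].

The proof in [PSZ1] constructs $\mathcal R$-bounded solution operators for a resolvent problem with inhomogeneous Neumann data. It extends the nonlinear boundary term in time and estimates it in $H^{1/2}_p(\mathbb R;L_q)$. It obtains decay from the $L_q$ theory of the Lamé system with a complex coefficient and of the Stokes system. A second set of nonlinear estimates and a continuation argument then give Theorem 2.

The same method gives local existence for any number of species [PSZ2, PSZ3]. Bothe and Druet [BD] treat general mixtures in Eulerian coordinates, for $p=q$ and on finite time intervals.

The most economical approach I know to a comparable system is that of Haak, Maity, Takahashi and Tucsnak [HMTT], for a heat-conducting gas around a rigid body. They obtain maximal regularity by perturbation, in the range (2) with $N=3$. They still need the inhomogeneous Neumann problem, with data in a Lizorkin–Triebel space. For barotropic flow, Danchin and Tolksdorf [DT] develop the theory of the complex Lamé system.

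**The theorems are known; the proof is new.** It makes three simplifications, which I have not seen used for this problem.

1. The nonlinear boundary term is the normal derivative of an explicit function in the solution class (Lemma 6). This removes the inhomogeneous boundary theory and all estimates of fractional order in time.
2. One scalar estimate (Lemma 8) covers the whole half-plane $\operatorname{Re}\lambda\ge0$. It replaces both the complex Lamé system and the Stokes system. Its auxiliary function is adapted from Crouzeix's work on the Cosserat spectrum [C]; see also [SW].
3. One contraction, with constants uniform in $T\le\infty$, proves both theorems. No local solution has to be continued.

The triangular perturbation argument of Lemma 7 is standard and is used in [HMTT].

Besides textbook facts on Sobolev spaces, interpolation and semigroups, we quote three classical results. Let $(\mathcal L,\mathcal B)$ denote either $\mu\Delta+\nu\nabla\operatorname{div}$ with the Dirichlet trace, or $(\Delta,\partial_n)$.

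**(F1)** [S, DHP] Let $1<q<\infty$. On $\mathbb R^N$, and on $\mathbb R^N_+$ with $\mathcal Bu=0$, the problem $\partial_tu-\mathcal Lu=f$, $u(0)=0$ has a unique solution in $W^1_q(0,T;L_q)\cap L_q(0,T;W^2_q)$ for each $f\in L_q(0,T;L_q)$ and $T<\infty$.

**(F2)** [D] Let $\mathcal D\hookrightarrow X$ be Banach spaces with dense embedding, and let $A:\mathcal D\to X$ be bounded. Say that $A$ has *maximal regularity* on $(0,T)$ if $V'-AV=F$, $V(0)=0$ has a unique solution in $W^1_p(0,T;X)\cap L_p(0,T;\mathcal D)$ for each $F\in L_p(0,T;X)$. Testing with $V=tV_0$ shows that the norm of $\mathcal D$ is then equivalent to the graph norm. The property does not depend on $p\in(1,\infty)$ or on $T<\infty$, and it implies that $A$ generates an analytic semigroup. If moreover the spectrum of $A$ lies in $\{\operatorname{Re}\lambda<0\}$, then $A+\gamma$ has maximal regularity on $(0,\infty)$ for small $\gamma>0$.

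**(F3)** [Si; GT, Theorem 9.15] On a bounded $C^2$ domain, $\Delta$ is an isomorphism $W^1_{q,0}\to W^{-1}_q$ and $W^2_q\cap W^1_{q,0}\to L_q$.

No lemma of [PSZ1] is quoted. That paper also imports the half-space Lamé problem, in a stronger form than (F1).

The next lemma is standard on bounded domains. The appendix derives it from (F1) and (F2), to cover noncompact boundaries and to track the constant.

**Lemma 3.** *Let $\Omega$ be a uniform $C^3$ domain.*

*(a) Let $a$ be uniformly continuous with $K^{-1}\le a\le K$. For $T\le T_0$ and $f\in L_p(0,T;L_q)$, the problem $\partial_tu-a\mathcal Lu=f$, $\mathcal Bu=0$, $u(0)=0$ has a unique solution in $E(0,T)$, and $\|u\|_{E(0,T)}\le C_0\|f\|_{L_p(L_q)}$. Here $C_0$ depends on $a$ only through $K$, while $T_0$ depends also on its modulus of continuity.*

*(b) Let $u_0\in B$ be compatible with $\mathcal B$. There is $u\in E(0,1)$ with $\mathcal Bu=0$, $u(0)=u_0$ and $\|u\|_{E(0,1)}\le C_0\|u_0\|_B$.*

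## 3. The nonlinear terms

We treat two cases together.

- **Local case.** Put $(\bar\rho,\bar h)=(\rho_0,h_0)$ and $\gamma=1$, and let $T\le1$.
- **Global case.** Replacing $\vartheta$ by $\vartheta-h_*$, assume $h_*=0$. Put $(\bar\rho,\bar h)=(\rho_*,0)$ and $L=\varepsilon$, and let $T\le\infty$. The rate $\gamma\in(0,1]$ is fixed in Proposition 10.

Constants never depend on $T$ or $\varepsilon$. In the local case $C$ may depend on $L$, whereas $C_0$ may not.

Write $w=(v,\vartheta)$ and $X=W^1_q\times L_q^{N+1}$. Put
$$
[U]=\|\nabla\eta\|_q+\|v\|_{2,q}+\|\nabla\vartheta\|_{1,q},\qquad
\|F\|_{Y_T}=\|e^{\gamma t}F\|_{L_p(0,T;X)},
$$
$$
\|U\|_T=\|w(0)\|_B+\|\partial_tU\|_{Y_T}+\|e^{\gamma t}[U]\|_{L_p(0,T)} .
$$
Let $\mathcal E_T$ be the space of all $U$ with (3), $v|_\Gamma=0$ and $\|U\|_T<\infty$. Its elements with a given initial value form a complete metric space. Put $\tau=\min(1,T)$ and $\sigma=\min(\frac1p,\frac12-\frac1p)$.

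**Lemma 4.** *For $U\in\mathcal E_T$,*
$$
\sup_t\|U(t)-U(0)\|_{1,q}+\int_0^T\|v\|_{2,q}+\|e^{\gamma t}\nabla\vartheta\|_{L_p(0,T;L_q)}\le C_0\tau^\sigma\|U\|_T .
$$

*Proof.* Hölder's inequality gives
$$
\int_0^T\big(\|\partial_tU\|_X+\|v\|_{2,q}\big)\le C_0\tau^{1-1/p}\|U\|_T .
$$
This bounds the second term and $\|U(t)-U(0)\|_X$. Hence $\|w\|_{E(J)}\le C_0\|U\|_T$ for every interval $J\subset(0,T)$ of length at most $1$.

The trace theorem in time bounds $\|w(t)\|_B$ by $C_0\|w\|_{E(t-1,t)}$ for $t\ge1$, and by $C_0(\|w(0)\|_B+\|w\|_{E(0,t)})$ for $t\le1$. So $\sup_t\|w\|_B\le C_0\|U\|_T$. Since $s>1$, interpolation gives
$$
\|w(t)-w(0)\|_{1,q}\le C_0\|w(t)-w(0)\|_q^{1-1/s}\|w(t)-w(0)\|_B^{1/s}\le C_0\tau^{1/2-1/p}\|U\|_T .
$$
The last term in the lemma is at most $\|U\|_T$. For $T\le1$ it is also at most $C_0T^{1/p}\sup_t\|w\|_B$. ∎

### The equations

Put $Z=(\eta,\vartheta,D\xi)$ and $\bar Z=(\bar\rho,\bar h,0)$. Divide the second equation of (1) by $\eta$ and the third by $c$. The three equations become
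$$
\partial_tU=\mathcal A(Z)U .
$$
The first component of $\mathcal A(Z)U$ is a sum of terms $f(Z)\partial_iv_j$. The others are sums of terms $f(Z)\partial_iU_j$ and $f(Z)\partial_i(g(Z)\partial_jw_k)$. The functions $f,g$ are smooth where $\eta>0$ and $\det(I+D\xi)\ne0$. Let $A=\mathcal A(\bar Z)$.

**Lemma 5.** *We have $\|AU\|_X\le C[U]$. There is $r>0$ such that, if $\|Z-\bar Z\|_{1,q}\le r$ and $\|Z'-\bar Z\|_{1,q}\le r$, then*
$$
\|(\mathcal A(Z)-\mathcal A(Z'))U\|_X\le C\|Z-Z'\|_{1,q}\,[U].
$$

*Proof.* Since $q>N$, the algebra $\mathcal M=\{f\in L_\infty:\nabla f\in L_q\}$ contains $W^1_q$ and acts boundedly by multiplication on $L_q$ and on $W^1_q$. For small $r$, both $Z$ and $Z'$ take values in a fixed compact convex set near which the coefficients are smooth. So $\|f(Z)\|_{\mathcal M}\le C$. The identity
$$
f(Z)-f(Z')=\int_0^1f'(Z'+t(Z-Z'))\,dt\;(Z-Z')
$$
gives $\|f(Z)-f(Z')\|_{\mathcal M}\le C\|Z-Z'\|_{1,q}$. Apply these two bounds to the three kinds of terms. ∎

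### The boundary condition

By cutting off the signed distance, choose $d\in C^3(\overline\Omega)$ with bounded derivatives such that $d=0$ and $\nabla d=n$ on $\Gamma$. Put $P=I-\nabla d\otimes\nabla d$. On $\Gamma$ this is the tangential projection. Since $W^2_q\subset C^1(\overline\Omega)$, the following boundary identities hold pointwise for almost every $t$.

On $\Gamma$ we have $\xi=0$. Hence $D\xi=\partial_n\xi\otimes n$ and
$$
\nabla\vartheta=\nabla_\xi\vartheta+(\partial_n\xi\cdot\nabla_\xi\vartheta)\,n .
$$
The tangential part says that $P\nabla_\xi\vartheta=P\nabla\vartheta$. The normal part then reads
$$
\partial_n\vartheta=(1+n\cdot\partial_n\xi)\,n\cdot\nabla_\xi\vartheta+P\partial_n\xi\cdot\nabla\vartheta .
$$
Here $1+n\cdot\partial_n\xi=\det(I+D\xi)\ne0$. So the Neumann condition in (1) is equivalent to
$$
\partial_n\vartheta=b(U,U),\qquad\text{where}\quad b(U,U')=P\partial_n\xi\cdot\nabla\vartheta'\big|_\Gamma. \tag{4}
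$$
The map $b$ is bilinear.

Let $G_T$ be the space of all functions $g=\partial_n\ell$ with $(0,0,\ell)\in\mathcal E_T$ and $\ell(0)=0$. Let $\|g\|_{G_T}$ be the infimum of $\|(0,0,\ell)\|_T$ over such $\ell$. We never need to identify this space.

**Lemma 6.** *For $U,U'\in\mathcal E_T$ we have $b(U,U')\in G_T$ and*
$$
\|b(U,U')\|_{G_T}\le C_0\tau^\sigma\|U\|_T\|U'\|_T .
$$

*Proof.* We may assume $\xi\not\equiv0$. Put $m=C_1\sup_t\|\xi\|_{2,q}$ and $\psi=P\xi/m$. Here $C_1=C_1(\Omega,q)$ is so large that $\|\psi\|_{2,q}\le1$ and $\|D\psi\|_\infty\le\frac12$.

Extended by zero, $\psi(t,\cdot)$ is $\frac12$-Lipschitz on $\mathbb R^N$. So $Q(t,y)=y+\psi(t,y)$ is a bi-Lipschitz bijection of $\mathbb R^N$. It fixes every point outside $\Omega$, and therefore maps $\Omega$ onto $\Omega$. Composition with $Q(t,\cdot)$ is thus uniformly bounded on $L_q$ and on $W^1_q$. Define
$$
\boxed{\ \ell=m\,(\vartheta'\circ Q-\vartheta').\ }
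$$
Then $\ell(0)=0$, because $\xi(0)=0$.

By Lemma 4, $v$ is bounded. So $(t,y)\mapsto(t,Q(t,y))$ is bi-Lipschitz, and the Sobolev chain rule gives
$$
\nabla\ell=m\big((I+D\psi)^\top(\nabla\vartheta')\circ Q-\nabla\vartheta'\big),\qquad
\partial_t\ell=m\big((\partial_t\vartheta')\circ Q-\partial_t\vartheta'\big)+Pv\cdot(\nabla\vartheta')\circ Q .
$$
On $\Gamma$ we have $Q(t,y)=y$ and $m\,\partial_n\psi=P\partial_n\xi$. The first formula therefore gives $\partial_n\ell=b(U,U')$.

Since $W^1_q$ is an algebra, the two formulas also give
$$
\|\nabla\ell\|_{1,q}+\|\partial_t\ell\|_q\le C_0m\big(\|\nabla\vartheta'\|_{1,q}+\|\partial_t\vartheta'\|_q\big)+C_0\|v\|_\infty\|\nabla\vartheta'\|_q .
$$
Multiply by $e^{\gamma t}$ and take the $L_p(0,T)$ norm. Lemma 4 supplies the three bounds needed:
$$
m\le C_0\tau^\sigma\|U\|_T,\qquad \sup_t\|v\|_\infty\le C_0\|U\|_T,\qquad \|e^{\gamma t}\nabla\vartheta'\|_{L_p(L_q)}\le C_0\tau^\sigma\|U'\|_T.\qquad∎
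$$

## 4. The linear problem

In this section $V=(\zeta,v,\theta)$ and $w=(v,\theta)$, and $\alpha,\beta,c,\kappa$ are evaluated at $(\bar\rho,\bar h)$. We regard $A$ as an operator in $X$ with domain
$$
\mathcal D=\{V\in W^1_q\times(W^2_q)^{N+1}:\ v=0,\ \partial_n\theta=0\text{ on }\Gamma\}.
$$
It splits as $A=A_0+A_1$, where
$$
\begin{aligned}
A_0V&=\big(-\bar\rho\operatorname{div}v,\ \ \bar\rho^{-1}(\mu\Delta v+\nu\nabla\operatorname{div}v),\ \ c^{-1}\kappa\Delta\theta\big),\\
A_1V&=\big(0,\ \ -\bar\rho^{-1}(\alpha\nabla\zeta+\beta\nabla\theta),\ \ c^{-1}(\nabla\kappa\cdot\nabla\theta-\beta\operatorname{div}v)\big).
\end{aligned}
$$
The coefficients are bounded by $C_0$, and their gradients are bounded in $L_q$ by $C$. For every $\chi>0$ we have $\|\nabla w\|_q+\|\nabla w\|_\infty\le\chi\|w\|_{2,q}+C_\chi\|w\|_q$. Hence
$$
\|A_0V\|_X\le C_0\|w\|_{2,q}+C\|w\|_q,\qquad
\|A_1V\|_X\le\chi\|w\|_{2,q}+C_\chi(\|\nabla\zeta\|_q+\|w\|_q). \tag{5}
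$$

**Lemma 7.** *There is $T_1\in(0,1]$, depending on $L$ in the local case, such that $A$ has maximal regularity on $(0,T)$ with constant $C_0$ for all $T\le T_1$.*

*Proof.* To solve $\partial_tV-A_0V=F$ with $V(0)=0$, find $v$ and $\theta$ by Lemma 3(a) and then integrate the first equation. The lemma applies because the coefficients are uniformly Hölder continuous, by Morrey's inequality.

When $V(0)=0$ we have $\|V\|_{L_p(X)}\le T\|\partial_tV\|_{L_p(X)}$. With (5), this bounds the solution operator for $A_0$ by $C_0$ when $T$ is small. It also shows that $A_1$ maps the solution space into $L_p(0,T;X)$ with norm at most $\chi+C_\chi T$. Choose $\chi$ and then $T_1$ small, and sum the Neumann series. ∎

The next two lemmas concern the global case. There $\Omega$ is bounded and the coefficients are constant. We complexify all spaces.

**Lemma 8.** *Let $\operatorname{Re}\lambda\ge0$ and $V\in\mathcal D$. Then*
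$$
\|\zeta\|_{1,q}\le C_\lambda R,\qquad\text{where}\quad R=\|(\lambda-A)V\|_X+\|\zeta\|_q+\|w\|_{1,q}.
$$

*Proof.* Put $z=\lambda/\rho_*$ and $k=\alpha+\nu z$. Both $k+\mu z$ and $k+2\mu z$ have real part at least $\alpha>0$. The first two components of $(\lambda-A)V$ give
$$
\operatorname{div}v=f-z\zeta,\qquad \mu\Delta v=k\nabla\zeta+g,\qquad \|f\|_{1,q}+\|g\|_q\le C_\lambda R .
$$
Taking the divergence of the second equation, we get $(k+\mu z)\Delta\zeta=\operatorname{div}(\mu\nabla f-g)$. Let $H\in W^1_q$ be harmonic with $H=\zeta$ on $\Gamma$. By (F3), $\|\zeta-H\|_{1,q}\le C_\lambda R$. In particular $\|H\|_q\le C_\lambda R$.

To find the boundary values of $H$, consider
$$
\phi=2\mu\,v\cdot\nabla d-k\,d\,H\in W^1_{q,0}.
$$
The leading terms of its Laplacian cancel:
$$
\Delta\phi=2\big(k\nabla(\zeta-H)+g\big)\cdot\nabla d+4\mu\,Dv:D^2d+2\mu\,v\cdot\nabla\Delta d-kH\Delta d .
$$
So $\phi\in W^2_q$ and $\|\phi\|_{2,q}\le C_\lambda R$, by (F3). Next,
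$$
\nabla\phi-2\mu\nabla(v\cdot\nabla d)+kH\nabla d=-k\,d\,\nabla H .
$$
The left side is continuous on $\overline\Omega$. It vanishes on $\Gamma$, since otherwise $|\nabla H|\ge\mathrm{const}/\operatorname{dist}(\cdot,\Gamma)$ near a boundary point, contradicting $\nabla H\in L_q$.

Because $v=0$ on $\Gamma$, we have $\partial_n(v\cdot\nabla d)=\operatorname{div}v=f-zH$ there. Taking the normal component gives
$$
(k+2\mu z)H=2\mu f-\nabla d\cdot\nabla\phi\qquad\text{on }\Gamma .
$$
The right side is bounded in $W^1_q(\Omega)$ by $C_\lambda R$. As $H$ is harmonic, (F3) gives $\|H\|_{1,q}\le C_\lambda R$. ∎

Let $\Pi V=(\langle\zeta\rangle,0,\langle\theta\rangle)$, where $\langle\cdot\rangle$ is the mean over $\Omega$. Clearly $A\Pi=0$, and $\Pi A=0$ on $\mathcal D$ by the divergence theorem. So the restriction $\hat A$ of $A$ to $\ker\Pi$ also has maximal regularity.

**Lemma 9.** *The spectrum of $\hat A$ lies in $\{\operatorname{Re}\lambda<0\}$.*

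*Proof.* Suppose not. Large positive numbers are in the resolvent set, by (F2). So the spectrum has a boundary point $\lambda$ with $\operatorname{Re}\lambda\ge0$. Such a point is an approximate eigenvalue: there are $V_j\in\mathcal D\cap\ker\Pi$ with $\|V_j\|_X=1$ and $(\lambda-A)V_j\to0$.

The $V_j$ are bounded in $\mathcal D$. By Rellich's theorem, a subsequence converges in $L_q\times(W^1_q)^{N+1}$. By Lemma 8, applied to differences, it converges in $X$. Since $A$ is closed, the limit $V\ne0$ satisfies $AV=\lambda V$ and $\Pi V=0$.

Take the $L_2$ inner product of this equation with $(\alpha\zeta/\rho_*,\ \rho_*v,\ c\theta)$. The coupling terms cancel in the real part, which leaves
$$
\operatorname{Re}\lambda\Big(\frac\alpha{\rho_*}\|\zeta\|_2^2+\rho_*\|v\|_2^2+c\|\theta\|_2^2\Big)+\mu\|\nabla v\|_2^2+\nu\|\operatorname{div}v\|_2^2+\kappa\|\nabla\theta\|_2^2=0 .
$$
Since $\|\operatorname{div}v\|_2\le\|\nabla v\|_2$ and $\min(\mu,\mu+\nu)>0$, we get $v=0$ and $\nabla\theta=0$. The second equation then gives $\nabla\zeta=0$. So $V=\Pi V=0$, a contradiction. ∎

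**Proposition 10.** *Let $T\le T_1$ in the local case. In the global case let $T\le\infty$, with $\gamma>0$ fixed sufficiently small. For $F\in Y_T$ and $g\in G_T$, the problem*
$$
\partial_tV-AV=F,\qquad \partial_n\theta=g,\qquad V(0)=0
$$
*has a unique solution $V=S(F,g)\in\mathcal E_T$. The map $S$ is linear, and*
$$
\|S(F,g)\|_T\le C_0\|F\|_{Y_T}+C\|g\|_{G_T}.
$$

*Proof.* Uniqueness follows from Lemma 7 and (F2), and it implies linearity.

Let first $g=0$. The local case is Lemma 7. In the global case extend $F$ by zero to $(0,\infty)$. By Lemma 9 and (F2), we can fix $\gamma$ so that $\hat A+\gamma$ has maximal regularity on $(0,\infty)$. Solve
$$
\partial_tW-(\hat A+\gamma)W=e^{\gamma t}(I-\Pi)F,\qquad W(0)=0,
$$
and put $V=e^{-\gamma t}W+\int_0^t\Pi F$. The estimate follows because $[\,\cdot\,]$ vanishes on the range of $\Pi$.

For $g=\partial_n\ell$, put $V_\ell=(0,0,\ell)$ and $V=V_\ell+S(F-\partial_tV_\ell+AV_\ell,\,0)$. Use $\|AV_\ell\|_X\le C[V_\ell]$ and take the infimum over $\ell$. ∎

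## 5. Proof of Theorems 1 and 2

**The linear solution.** Let $w^\circ$ be the extension of $(u_0,h_0)$ given by Lemma 3(b). Put
$$
U^\circ=(\bar\rho,0)+(1-t)_+\,(\rho_0-\bar\rho,\ w^\circ),\qquad
U^{\rm lin}=U^\circ+S(AU^\circ-\partial_tU^\circ,\,0).
$$
Then $U^{\rm lin}$ solves $\partial_tU=AU$, $U(0)=U_0$, with homogeneous boundary conditions. We have $\|U^\circ\|_T\le C_0L$, and (5) gives $\|AU^\circ\|_{Y_T}\le(C_0+C\tau^{1/p})L$. After decreasing $T_1$ in the local case, we obtain
$$
\|U^{\rm lin}\|_T\le C_0L=:M/3 .
$$

**The contraction.** Let $\mathbb B_T=\{U\in\mathcal E_T:\ U(0)=U_0,\ \|U\|_T\le M\}$ and
$$
\omega=\|(\rho_0-\bar\rho,\ h_0-\bar h)\|_{1,q}+\tau^\sigma M .
$$
In the local case $\omega=T^\sigma M$. In the global case $\omega\le C\varepsilon$. So we can make $\omega$ as small as we like by the choice of $T$ or of $\varepsilon_0$, respectively.

For $U\in\mathbb B_T$, Lemma 4 gives
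$$
\sup_t\|Z-\bar Z\|_{1,q}+\int_0^T\|\nabla v\|_\infty\le C\omega. \tag{6}
$$
For small $\omega$ it follows that $\eta>0$, that $\det(I+D\xi)\ne0$, and that Lemma 5 applies. By (4) and Proposition 10, $U\in\mathbb B_T$ solves (1) if and only if it is a fixed point of
$$
\mathcal N(U)=U^{\rm lin}+S\big((\mathcal A(Z)-A)U,\ b(U,U)\big).
$$

For $U,U'\in\mathbb B_T$, Lemma 4 gives $\sup_t\|Z-Z'\|_{1,q}\le C\tau^\sigma\|U-U'\|_T$. The arguments of $S$ in $\mathcal N(U)$ and $\mathcal N(U')$ differ by
$$
(\mathcal A(Z)-A)(U-U')+(\mathcal A(Z)-\mathcal A(Z'))U'\qquad\text{and}\qquad b(U-U',U)+b(U',U-U').
$$
So (6), Lemmas 5 and 6, and Proposition 10 give
$$
\|\mathcal N(U)-U^{\rm lin}\|_T\le C\omega M,\qquad \|\mathcal N(U)-\mathcal N(U')\|_T\le C\omega\|U-U'\|_T .
$$
Choose $\omega$ so small that $C\omega\le\frac13$. Then (1) has exactly one solution $U$ in $\mathbb B_T$, and $\|U\|_T\le2M/3$. The same holds with any $t<T$ in place of $T$, because the constants are unchanged and $\omega$ does not increase.

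**Uniqueness.** Let $U'$ be any solution. The function $t\mapsto\|U'\|_t$ is continuous, and it tends to $\|(u_0,h_0)\|_B\le M/3$ as $t\to0$. Whenever $\|U'\|_t\le M$, we have $U'=U$ on $(0,t)$, and hence $\|U'\|_t\le2M/3$. So the value $M$ is never reached, and $U'=U$.

**The estimates.** The bound $\|U\|_T\le 2C_0L$ gives the first estimate of each theorem. For small $\omega$, (6) gives $\int_0^T\|\nabla v\|_\infty\le\delta$.

In the local case (6) also gives $|\eta-\rho_0|\le a_1$. Since $2a_1\le\rho_0\le2a_2$, the bounds on $\eta$ follow.

In the global case take $T=\infty$. Each $\rho_i$ is a smooth function of $(\eta,\vartheta)$, so (6) gives $\sup_t\|\rho_i-\rho_{i*}\|_{1,q}\le C\varepsilon$. The pointwise bounds follow from $W^1_q\subset L_\infty$ for small $\varepsilon_0$. ∎

## Appendix. Proof of Lemma 3

Part (a) is the usual freezing of coefficients. Part (b) is a case of Grisvard's theorem on interpolation with boundary conditions [Gr].

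**(a)** The argument works for all $1<p,q<\infty$.

*Model problems.* On $\mathbb R^N$ or $\mathbb R^N_+$, consider the diagonal operator $(u_{j,k})\mapsto(k\mathcal Lu_{j,k})$ in $\ell_q(L_q)$, indexed by $j\in\mathbb N$ and $k\in[K^{-1},K]$. Rescaling time in (F1) and summing $q$-th powers shows that it has maximal regularity with time exponent $q$. By (F2), it has maximal regularity with exponent $p$.

Let $\|\cdot\|_*$ be the norm of $L_p(0,T;\ell_q(L_q))$, where $T\le1$. For any $k_j\in[K^{-1},K]$, the solutions of $\partial_tu_j-k_j\mathcal Lu_j=f_j$ with zero initial and boundary data therefore satisfy
$$
\|(\partial_tu_j,\nabla^2u_j)\|_*+T^{-1/2}\|(u_j,\nabla u_j)\|_*\le C_0\|(f_j)\|_* . \tag{7}
$$
The second term is bounded using $\|(u_j)\|_*\le T\|(\partial_tu_j)\|_*$ and interpolation.

*Charts.* At a point of $\Gamma$, choose Cartesian coordinates in which $\Omega$ is locally $\{y_N>g(y')\}$, with $g(0)=0$ and $\nabla g(0)=0$. The operator $\mathcal L$ has the same form in all Cartesian coordinates. Put
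$$
\Phi(y)=(y',g(y'))+y_N(-\nabla g(y'),1).
$$
Since $\Omega$ is uniformly $C^3$, these charts flatten $\Gamma$ on balls of fixed radius, with uniform $C^2$ bounds and $D\Phi(0)=I$. The vector $\partial_N\Phi$ is normal to $\Gamma$, so the charts preserve both homogeneous boundary conditions.

Partition $\Omega$ into pieces $\Omega_j$ by a grid of cubes of small diameter $r$. Choose a point $x_j$, a chart $\Phi_j$ and a radial cutoff $\chi_j$ for each piece as follows.

- If $\operatorname{dist}(\Omega_j,\Gamma)\ge3r$, take $x_j\in\Omega_j$ and $\Phi_j(y)=x_j+y$. Let $\chi_j=1$ for $|y|\le r$ and $\chi_j=0$ for $|y|\ge2r$.
- Otherwise take $x_j\in\Gamma$ within distance $4r$ of every point of $\Omega_j$, and let $\Phi_j$ be the chart at $x_j$. Let $\chi_j=1$ for $|y|\le5r$ and $\chi_j=0$ for $|y|\ge6r$.

The overlap of the sets $\Phi_j(\operatorname{supp}\chi_j)$ is bounded independently of $r$.

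*Existence.* Solve the model problems with $k_j=a(x_j)$ and $f_j=(1_{\Omega_j}f)\circ\Phi_j$, extended by zero. Put $Rf=\sum_j(\chi_ju_j)\circ\Phi_j^{-1}$. Then $\mathcal BRf=0$, because radial cutoffs satisfy $\partial_N\chi_j=0$ on $\{y_N=0\}$.

Let $\omega_a$ be the modulus of continuity of $a$. The chain rule gives
$$
(\partial_t-a\mathcal L)Rf=f+\sum_je_j\circ\Phi_j^{-1},\qquad
|e_j|\le C_0\big(r+\omega_a(7r)\big)|\nabla^2u_j|+C_r\big(|u_j|+|\nabla u_j|\big),
$$
with $e_j$ supported in $\operatorname{supp}\chi_j$. Choose $r$ small and then $T_0$ small. By (7), the error has norm at most $\frac12\|f\|_{L_p(L_q)}$, and $\|Rf\|_{E(0,T)}\le C_0\|f\|_{L_p(L_q)}$. A Neumann series gives a solution with the stated bound.

*Uniqueness.* Let $u$ solve the homogeneous problem. Given $f\in L_{p'}(0,T;L_{q'})$, use existence for the dual exponents to solve $-\partial_t\varphi-a\mathcal L\varphi=f$, $\mathcal B\varphi=0$, $\varphi(T)=0$. Green's formula gives $\iint a^{-1}u\cdot f=0$. Hence $u=0$.

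**(b)** Let $i\in\{0,1\}$ be the order of $\mathcal B$, and put $s_0=i+1/q$. By (2), $s\ne s_0$. Compatibility means that $\mathcal Bu_0=0$ if $s>s_0$.

By (a) and (F2), the Laplacian with boundary condition $\mathcal B$ generates analytic semigroups on $L_q$ and $L_{q'}$. In the Dirichlet case, apply (a) with $\mu=1$ and $\nu=0$. The two semigroups are adjoint to each other by Green's formula. We take $u=e^{t\Delta}u_0$, and must bound $\Delta u$ in $L_p(0,1;L_q)$.

For $f\in W^2_q$ and $\varphi\in L_{q'}$, Green's formula gives
$$
\int_\Omega\Delta e^{t\Delta}f\cdot\varphi=\int_\Omega\Delta f\cdot e^{t\Delta}\varphi\pm\int_\Gamma\mathcal Bf\cdot\partial_n^{1-i}e^{t\Delta}\varphi .
$$
Use the trace inequality $\|g\|_{L_r(\Gamma)}\le C_0\|g\|_r^{1-1/r}\|g\|_{1,r}^{1/r}$ and the smoothing bounds $\|e^{t\Delta}\|_{L_r\to W^k_r}\le C_0t^{-k/2}$, valid for $k\le2$ and $t\le1$. They give
$$
\|\Delta u(t)\|_q\le C_0\big(t^{-1}\|u_0-f\|_q+\|f\|_{2,q}+t^{-1+s_0/2}\|\mathcal Bf\|_{L_q(\Gamma)}\big). \tag{8}
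$$

By the $J$-method of real interpolation, $u_0=\sum_{k\ge0}f_k$ in $B$, where
$$
\|f_k\|_q+4^{-k}\|f_k\|_{2,q}\le2^{-ks}c_k,\qquad \|(c_k)\|_{\ell_p}\le C_0\|u_0\|_B .
$$
The trace inequality gives $\|\mathcal Bf_k\|_{L_q(\Gamma)}\le C_02^{k(s_0-s)}c_k$.

For $4^{-j-1}<t\le4^{-j}$, take $f=\sum_{k\le j}f_k$ in (8). If $s<s_0$, estimate $\mathcal Bf$ term by term. If $s>s_0$, use instead $\mathcal Bf=-\sum_{k>j}\mathcal Bf_k$. In both cases, with $\epsilon=\min(s,\,2-s,\,|s-s_0|)>0$,
$$
\|\Delta u(t)\|_q\le C_0\,4^{j/p}\sum_k2^{-\epsilon|j-k|}c_k .
$$
Young's inequality for sequences now gives $\|\Delta u\|_{L_p(0,1;L_q)}\le C_0\|u_0\|_B$. ∎
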